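\documentclass[a4paper,12pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cW}{\mathscr{W}}
\newcommand{\bF}{\overline{\mathscr{F}}}
\newcommand{\bG}{\overline{\mathscr{G}}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\Large\bf A short proof of the sample path construction of}

\smallskip

\noindent{\Large\bf branching processes with dependent immigration}

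\bigskip\bigskip

{\narrower

\noindent\textit{Abstract:} Li (2019) obtained continuous-state branching processes with dependent immigration as pathwise unique solutions of a stochastic equation driven by Poisson random measures on a path space. We give a short proof of this theorem, for the same branching mechanisms and under the same first moment and Yamada--Watanabe type conditions. We work with a second filtration, in which the whole path of an immigrant is revealed on arrival. It yields a Duhamel formula for arbitrary predictable immigration rates, and the martingale problem follows from that formula. No step approximation of the rates, semimartingale decomposition or maximal inequality is needed. We also correct the original filtration in the one case where it is too large, that of a finite Kuznetsov measure.

\bigskip

\noindent\textit{Key words:} continuous-state branching process; dependent immigration; Kuznetsov measure; compensation formula; Duhamel formula.

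\smallskip

\noindent\textit{MSC (2020) Subject Classification:} 60J80, 60H20, 60G55

\par}

\section{Introduction}

Continuous-state branching processes (CB-processes) go back to Feller (1951) and Lamperti (1967), and their versions with immigration to Kawazu and Watanabe (1971). Systematic accounts are given in Li (2011, 2020). A population with immigration can be assembled by adding up subpopulations, one for each arrival. Pitman and Yor (1982) did so for branching diffusions, using a Poisson point process of excursions. Shiga (1990) let the current state decide which Poisson points are accepted, and this turns the sum into a stochastic equation. Such equations were solved for Lipschitz rates in measure-valued settings by Dawson and Li (2003), Fu and Li (2004) and Li (2011). In dimension one, Li and Zhang (2019) treated non-Lipschitz rates, assuming second moments and the existence of an excursion law. Li (2019) removed both assumptions.

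Most of the work in Li (2019) goes into showing that a sum of paths accepted at a given predictable rate has a c\`adl\`ag modification and solves the right martingale problem. This is proved for deterministic rates by a computation of Laplace functionals, and for step rates by induction over the steps. The general case is reached by a passage to the limit, based on a semimartingale decomposition and a maximal inequality. Dawson and Li (2003) also proceed by approximation of the rates. (The chapter on this subject in Li (2011) was rewritten for Li (2022). We have not had access to the new chapter, so our comparisons refer to Li (2019).) The purpose of this paper is to prove the main theorem of Li (2019) by treating all predictable rates at once. We now describe the setting.

Fix $b\in\mathbb{R}$, $c\ge0$ and a measure $m$ on $(0,\infty)$ that integrates $z\wedge z^2$. Put
\[
\phi(\lambda)=b\lambda+c\lambda^2+\int_{(0,\infty)}(\e^{-\lambda z}-1+\lambda z)\,m(\dd z),\qquad\lambda\ge0.
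\]
The transition semigroup $(Q_t)$ of the CB-process with branching mechanism $\phi$ is defined by
\begin{equation}\label{Q}
\int_{[0,\infty)}\e^{-\lambda y}Q_t(x,\dd y)=\e^{-xv_t(\lambda)},\qquad
\frac{\partial}{\partial t}v_t(\lambda)=-\phi(v_t(\lambda)),\quad v_0(\lambda)=\lambda.
\end{equation}
We use the following basic facts; see Li (2011, Chapter~3). We have $v_{a+t}=v_a\circ v_t$, and there are numbers $h_t\ge0$ and measures $l_t$ on $(0,\infty)$ such that
\begin{gather}
v_t(\lambda)=h_t\lambda+\int_{(0,\infty)}(1-\e^{-\lambda y})\,l_t(\dd y),\label{canon}\\
h_t+\int_{(0,\infty)}y\,l_t(\dd y)=\e^{-bt},\qquad\int_{[0,\infty)}y\,Q_t(x,\dd y)=x\e^{-bt}.\label{mean}
\end{gather}
Let $\cD$ consist of the functions $f\in C^2[0,\infty)$ with $f,f',f''$ bounded. On $\cD$ the generator of the CB-process is
\[
L_0f(x)=cxf''(x)-bxf'(x)+x\int_{(0,\infty)}[f(x+z)-f(x)-zf'(x)]\,m(\dd z).
\]

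The immigration is specified by a $\sigma$-finite measure $\nu$ on $(0,\infty)$ and nonnegative Borel functions $\beta(x)$ and $q(x,z)$, where $x\ge0$ and $z>0$. We set $q(x,0):=\beta(x)$. For a Borel function $\gamma$ on $[0,\infty)$ write
\[
|\gamma|_\nu=|\gamma(0)|+\int_{(0,\infty)}|\gamma(z)|\,z\,\nu(\dd z).
\]
In this notation the hypotheses of Li (2019), which we assume throughout, read:
\begin{itemize}
\item[(1.A)] $|q(x,\cdot)|_\nu\le K(1+x)$ for a constant $K$ and all $x\ge0$;
\item[(1.B)] $|q(x,\cdot)-q(y,\cdot)|_\nu\le\varrho(|x-y|)$ for all $x,y\ge0$, where $\varrho$ is increasing and concave on $[0,\infty)$ and $\int_{0+}\varrho(u)^{-1}\dd u=\infty$.
\end{itemize}
A \textit{CB-process with dependent immigration} (CBDI-process) is a Markov process that solves the martingale problem for the operator
\[
Lf(x)=L_0f(x)+\beta(x)f'(x)+\int_{(0,\infty)}[f(x+z)-f(x)]\,q(x,z)\,\nu(\dd z),\qquad f\in\cD.
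\]

Let $W$ be the set of nonnegative c\`adl\`ag paths $w$ that stay at zero after a return to it: if $s<t$, $w(s)>0$ and $w(t)=0$, then $w=0$ on $[t,\infty)$. We equip $W$ with the $\sigma$-algebra generated by the coordinates and put $\cW_a=\sigma(w(s):s\le a)$. Write $[0]$ for the zero path, $w^a=w(\cdot\wedge a)$ for the path stopped at $a$, and $\bQ_x$ for the law on $W$ of the CB-process started at $x$. The \textit{canonical Kuznetsov measure} $\bN_0$ is the $\sigma$-finite measure on $W$ that gives no mass to $[0]$ and satisfies
\begin{equation}\label{kuz}
\bN_0(w(t_1)\in\dd x_1,\dots,w(t_n)\in\dd x_n)=l_{t_1}(\dd x_1)Q_{t_2-t_1}(x_1,\dd x_2)\cdots Q_{t_n-t_{n-1}}(x_{n-1},\dd x_n)
\end{equation}
for $0<t_1<\dots<t_n$ and $x_1,\dots,x_n>0$; see Kuznetsov (1974), Getoor and Glover (1987) or Li (2019). This measure is one of the data of the equation, and our proof uses only its definition.

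Consider three independent objects on a complete probability space: a c\`adl\`ag CB-process $(X_t,\cF_t)$ with $\bP[X_0]<\infty$, and Poisson random measures $N_0$ and $N_1$ with intensities $\dd s\,\dd u\,\bN_0(\dd w)$ and $\dd s\,\nu(\dd z)\,\dd u\,\bQ_z(\dd w)$, where $s,z,u>0$. Here $\bP$ denotes both probability and expectation. The equation is
\begin{align}
Y_t=X_t&+\int_0^th_{t-s}\beta(Y_{s-})\,\dd s+\int_0^t\!\int_0^{\beta(Y_{s-})}\!\!\int_Ww(t-s)\,N_0(\dd s,\dd u,\dd w)\nonumber\\
&+\int_0^t\!\int_0^\infty\!\int_0^{q(Y_{s-},z)}\!\!\int_Ww(t-s)\,N_1(\dd s,\dd z,\dd u,\dd w),\label{eq}
\end{align}
where $\int_0^t$ means $\int_{(0,t]}$. Giving the atoms of $N_0$ the label $z=0$, we merge $N_0$ and $N_1$ into one Poisson random measure $N(\dd s,\dd z,\dd u,\dd w)$. Its intensity is denoted by $\mu$.

An atom $(s,z,u,w)$ is \textit{visible} at time $t$ if it belongs to
\[
V_t=\{(s,z,u,w):s\le t,\ w^{t-s}\ne[0]\},
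\]
and what is seen of it is $\pi_t(s,z,u,w)=(s,z,u,w^{t-s})$. Let $N^t$ be the image of $N|_{V_t}$ under $\pi_t$. Fix a $\sigma$-algebra $\bF$ that contains every $\cF_t$ and is independent of $N$, for instance $\bigvee_t\cF_t$. We use the two filtrations
\[
\cG_t=\cF_t\vee\sigma(N^t)\quad\subset\quad\bG_t=\bF\vee\sigma(N|_{\{s\le t\}}),
\]
both augmented by the null sets. The first follows the paths as they unfold. The second reveals each path in full at its arrival time $s$. A \textit{solution} of \eqref{eq} is a nonnegative c\`adl\`ag $(\cG_t)$-adapted process for which \eqref{eq} holds a.s.\ for each $t\ge0$.

The theorem to be proved states that \eqref{eq} has a pathwise unique solution, and that this solution is a CBDI-process relative to $(\cG_t)$; see Theorems~\ref{main} and~\ref{markov}. Li (2019) defines the filtration by a different formula. It gives the same $(\cG_t)$ unless $0<\bN_0(W)<\infty$. In that case existence and uniqueness hold for either filtration, but the martingale property is false for the one written in Li (2019) and true for $(\cG_t)$.

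The idea of the proof is the following. Let $Y_{r,t}$ be the part of $Y_t$ due to $X$ and to the immigration up to time $r$. As a function of $t\ge r$, it is a CB-process relative to $(\cG_t)$, because the rates involved are known at time $r$. As a function of $r\le t$, it is an increasing Poisson integral relative to $(\bG_r)$, so the compensation formula applies. The first observation gives c\`adl\`ag paths, and the two together give a Duhamel formula. This step is our contribution; the other ingredients are known. Lemmas~\ref{kuzlemma} and~\ref{moment} correspond to Theorem~2.3 and Proposition~4.2 of Li (2019) and are proved afresh. The marking of Poisson excursions appears in Dawson and Li (2003, Section~3). The Picard iteration is that of Li (2019), in the tradition of Shiga (1990), except that we do not truncate the rates. The same scheme is used for point processes by Br\'emaud and Massouli\'e (1996).

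Section~2 records the Markov property of $\bN_0$ and the standard facts on Poisson measures that we need. Section~3 treats predictable rates, and Section~4 solves \eqref{eq}. Section~5, on which the proof does not depend, compares $(\cG_t)$ with the filtration of Li (2019).

\section{Stopped paths under the Kuznetsov measure}

In this section we describe how a path continues after age $a$, according to whether or not it has left zero by then. From \eqref{canon} and \eqref{kuz} we have
\begin{equation}\label{one}
h_a\lambda+\bN_0[1-\e^{-\lambda w(a)}]=v_a(\lambda),\qquad a>0,\ \lambda\ge0.
\end{equation}

\begin{lemma}\label{kuzlemma}
Let $a,t>0$, and let $\mathbf{K}$ be $\bN_0$ or one of the laws $\bQ_z$. For every $A\in\cW_a$ contained in $\{w^a\ne[0]\}$ and every Borel set $B\subset[0,\infty)$,
\begin{equation}\label{vis}
\mathbf{K}(A,\ w(a+t)\in B)=\mathbf{K}[Q_t(w(a),B);A].
\end{equation}
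Moreover,
\begin{equation}\label{invis}
\bN_0[1-\e^{-\lambda w(a+t)};\,w^a=[0]]=h_av_t(\lambda)-h_{a+t}\lambda,\qquad\lambda\ge0.
\end{equation}
\end{lemma}

\begin{proof}
For $\bQ_z$, \eqref{vis} is the Markov property. Let $\mathbf{K}=\bN_0$. On $A\cap\{w(a)=0\}$ we have $w(a+t)=0$ by the definition of $W$, in agreement with $Q_t(0,\cdot)=\delta_0$. So we may assume that $A$ lies in a set $\{w(a)>\varepsilon\}$, which has finite measure. Suppose first that
\[
A=\{w(t_1)\in B_1,\dots,w(t_n)\in B_n\},\qquad0<t_1<\dots<t_n=a,
\]
with $B_i\subset(0,\infty)$ and $B_n\subset(\varepsilon,\infty)$. Then \eqref{vis} is \eqref{kuz} if $B\subset(0,\infty)$, and follows by subtraction if $B=\{0\}$. These sets $A$ form a $\pi$-system that contains $\{w(a)>\varepsilon\}$ and generates the trace of $\cW_a$ on it. This proves \eqref{vis}. By \eqref{vis} and \eqref{one},
\[
\bN_0[1-\e^{-\lambda w(a+t)};\,w^a\ne[0]]=\bN_0[1-\e^{-v_t(\lambda)w(a)}]=v_{a+t}(\lambda)-h_av_t(\lambda).
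\]
Subtracting this from $\bN_0[1-\e^{-\lambda w(a+t)}]=v_{a+t}(\lambda)-h_{a+t}\lambda$ gives \eqref{invis}.
\end{proof}

A path has countably many jumps, so $w(t-s)=w((t-s)-)$ for $\mu$-almost every point with $s\le t$. Hence $V_t$ is covered, up to a null set, by countably many sets of finite measure of the form
\begin{equation}\label{cover}
\{s\le t-a,\ (z,u)\in C,\ w(a)>\varepsilon\},\qquad0<a<t,\ \varepsilon>0.
\end{equation}
Membership of these sets is unchanged by $\pi_t$. Therefore the intensity $\mu^t$ of $N^t$ is $\sigma$-finite.

Besides the Laplace functional of a Poisson measure and its behaviour under restrictions and mappings, we use two standard results.
\begin{itemize}
\item[(2.A)] (Compensation; Ikeda and Watanabe, 1989, Section~II.3.) Since $N|_{\{s>t\}}$ is independent of $\bG_t$, every nonnegative $(\bG_t)$-predictable $H=H(\omega,s,z,u,w)$ satisfies $\bP[\int H\,\dd N]=\bP[\int H\,\dd\mu]$.
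\item[(2.B)] (Marking; Last and Penrose, 2018, Theorem~5.6.) Consider a Poisson random measure on a product of two standard Borel spaces with intensity $\eta(\dd x)k(x,\dd y)$, where $\eta$ is $\sigma$-finite and $k$ is a probability kernel. Given its projection on the first factor, with atoms $x_i$, the second coordinates are independent with laws $k(x_i,\cdot)$.
\end{itemize}

\section{Immigration at predictable rates}

In this section the rates of immigration are prescribed in advance. A \textit{rate} is a nonnegative $(\bG_t)$-predictable process $g(s,z)$, $s>0$, $z\ge0$, such that $\int_0^t\bP[|g(s)|_\nu]\,\dd s<\infty$ for all $t$. Here $g(s)=g(s,\cdot)$, and predictable means measurable for the product of the predictable $\sigma$-algebra with the Borel sets in $z$. Put
\[
I_t(g)=\int_0^th_{t-s}\,g(s,0)\,\dd s+\int_{\{s\le t\}}1_{\{u\le g(s,z)\}}\,w(t-s)\,\dd N.
\]

\begin{lemma}\label{moment}
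For any two rates $g$ and $g'$,
\begin{gather*}
\bP[I_t(g)]=\int_0^t\e^{-b(t-s)}\bP[|g(s)|_\nu]\,\dd s,\\
\bP[|I_t(g)-I_t(g')|]\le\int_0^t\e^{-b(t-s)}\bP[|g(s)-g'(s)|_\nu]\,\dd s.
\end{gather*}
\end{lemma}

\begin{proof}
By \eqref{mean}, $h_a+\bN_0[w(a)]=\e^{-ba}$ and $\bQ_z[w(a)]=z\e^{-ba}$ for $a>0$. Now apply (2.A). For the second assertion use also $\int_0^\infty|1_{\{u\le x\}}-1_{\{u\le y\}}|\,\dd u=|x-y|$.
\end{proof}

For the rest of the section, fix a rate $g$ that is predictable for the smaller filtration $(\cG_t)$. Define
\[
Y_t=X_t+I_t(g),\qquad Y_{r,t}=X_t+I_t(g1_{(0,r]}),\qquad0\le r\le t,
\]
where the indicator acts on $s$. Atoms outside $V_t$ contribute nothing to $I_t(g)$, and $\pi_t$ does not change $w(t-s)$. So $N$ may be replaced by $N^t$ in $I_t(g)$, and $Y_t$ is $\cG_t$-measurable. By Lemma~\ref{moment}, $\bP[Y_t]$ is locally bounded.

\begin{proposition}\label{old}
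Given $\cG_r$, the variable $Y_{r,t}$ has law $Q_{t-r}(Y_r,\cdot)$. That is,
\[
\bP[\e^{-\lambda Y_{r,t}}\,|\,\cG_r]=\e^{-v_{t-r}(\lambda)Y_r},\qquad\lambda\ge0,\ 0\le r\le t.
\]
\end{proposition}

\begin{proof}
We may assume $r<t$. Let $U_r=\{s\le r\}\setminus V_r$. The objects $\bF$, $N|_{V_r}$ and $N|_{U_r}$ are independent, and $\cG_r$ is generated by $\cF_r\subset\bF$, a function of $N|_{V_r}$ and the null sets. So $X_t$, $N|_{V_r}$ and $N|_{U_r}$ remain independent given $\cG_r$. The restriction of $g$ to $(0,r]$ is jointly measurable for $\cG_r$ and the Borel sets in $(s,z)$, so it can be treated as nonrandom under this conditioning. Write $v=v_{t-r}(\lambda)$. The conditional Laplace transform of $Y_{r,t}$ is then a product of three factors.

The first comes from $X_t$ and the $\dd s$-integral, and equals
\[
\exp\Big\{-vX_r-\lambda\int_0^rh_{t-s}\,g(s,0)\,\dd s\Big\}.
\]
The second comes from $V_r$. By \eqref{vis}, the map $(s,z,u,w)\mapsto(\pi_r(s,z,u,w),w(t-s))$ sends $\mu|_{V_r}$ to $\mu^r(\dd s,\dd z,\dd u,\dd w)\,Q_{t-r}(w(r-s),\dd y)$. By (2.B), the values $w(t-s)$ of the atoms in $V_r$ are conditionally independent with laws $Q_{t-r}(w(r-s),\cdot)$. By \eqref{Q} this factor is
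\[
\exp\Big\{-v\int_{V_r}1_{\{u\le g(s,z)\}}\,w(r-s)\,\dd N\Big\}.
\]
The third comes from $N|_{U_r}$, which is independent of $\cG_r$. It has no atoms with $z>0$, since $w(0)=z$ under $\bQ_z$. By the Laplace functional and \eqref{invis}, this factor is
\[
\exp\Big\{-\int_0^r(h_{r-s}v-h_{t-s}\lambda)\,g(s,0)\,\dd s\Big\}.
\]
The product of the three factors is $\e^{-vY_r}$.
\end{proof}

\begin{proposition}\label{cadlag}
The process $Y$ has a c\`adl\`ag modification.
\end{proposition}

\begin{proof}
By Proposition~\ref{old} and \eqref{mean}, $\bP[Y_t|\cG_r]\ge\bP[Y_{r,t}|\cG_r]=\e^{-b(t-r)}Y_r$. Thus $\e^{bt}Y_t$ is a submartingale. Almost every path of a submartingale has finite left and right limits along the rationals at all times (Revuz and Yor, 1999, Theorem~II.2.5), and the right limits form a c\`adl\`ag process. This process is a modification provided that $Y_t\to Y_r$ in probability as $t\downarrow r$. Now $\bP[Y_t-Y_{r,t}]\to0$ by Lemma~\ref{moment}. Also $Y_{r,t}\to Y_r$ in probability, by Proposition~\ref{old} and the weak convergence $Q_{t-r}(x,\cdot)\to\delta_x$.
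\end{proof}

From now on $Y$ denotes this modification, which is adapted to the augmented filtration $(\cG_t)$. The immigration mechanism at time $s$ is
\[
\psi_s(\lambda)=g(s,0)\lambda+\int_{(0,\infty)}(1-\e^{-\lambda z})\,g(s,z)\,\nu(\dd z)\le\lambda|g(s)|_\nu.
\]
The next identity is the Duhamel formula.

\begin{proposition}\label{duhamel}
For $0\le r\le t$, $G\in\cG_r$ and $\lambda\ge0$,
\[
\bP[\e^{-\lambda Y_t};G]=\bP[\e^{-v_{t-r}(\lambda)Y_r};G]-\int_r^t\bP\big[\e^{-v_{t-s}(\lambda)Y_s}\psi_s(v_{t-s}(\lambda));G\big]\dd s.
\]
\end{proposition}

\begin{proof}
Fix $t$ and let $Z_s=Y_{s,t}$ for $s\le t$. This process is increasing, right continuous and $(\bG_s)$-adapted, and $Z_t=Y_t<\infty$ a.s. It is the sum of an absolutely continuous function and its jumps. Since no two atoms of $N$ have the same arrival time, the chain rule gives
\begin{align*}
\e^{-\lambda Z_r}-\e^{-\lambda Z_t}&=\int_r^t\e^{-\lambda Z_s}\lambda h_{t-s}\,g(s,0)\,\dd s\\
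&\quad+\int_{\{r<s\le t\}}\e^{-\lambda Z_{s-}}(1-\e^{-\lambda w(t-s)})1_{\{u\le g(s,z)\}}\,\dd N.
\end{align*}
Multiply by $1_G$ and apply (2.A). By \eqref{one} and $\bQ_z[1-\e^{-\lambda w(a)}]=1-\e^{-zv_a(\lambda)}$, we obtain
\[
\bP[\e^{-\lambda Y_{r,t}};G]-\bP[\e^{-\lambda Y_t};G]=\int_r^t\bP\big[\e^{-\lambda Y_{s,t}}\psi_s(v_{t-s}(\lambda));G\big]\dd s.
\]
Both $G$ and $\psi_s$ are $\cG_s$-measurable for $s\ge r$. It remains to apply Proposition~\ref{old}, at time $r$ on the left and at time $s$ on the right.
\end{proof}

\begin{theorem}\label{mp}
For $f\in\cD$ let
\[
A_sf(x)=L_0f(x)+g(s,0)f'(x)+\int_{(0,\infty)}[f(x+z)-f(x)]\,g(s,z)\,\nu(\dd z).
\]
Then $f(Y_t)-f(Y_0)-\int_0^tA_sf(Y_s)\,\dd s$ is a $(\cG_t)$-martingale.
\end{theorem}

\begin{proof}
First let $f(x)=\e^{-\lambda x}$ with $\lambda>0$, so that $A_sf(x)=[x\phi(\lambda)-\psi_s(\lambda)]\e^{-\lambda x}$. Take $G\in\cG_r$ and a partition $r=t_0<\dots<t_n=t$. For $s\in(t_i,t_{i+1}]$ put $\underline{s}=t_i$ and $\lambda_s=v_{t_{i+1}-s}(\lambda)$. The differential equation in \eqref{Q} shows that
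\[
\e^{-v_{t_{i+1}-t_i}(\lambda)x}-\e^{-\lambda x}=\int_{t_i}^{t_{i+1}}x\phi(\lambda_s)\e^{-\lambda_sx}\,\dd s.
\]
Applying Proposition~\ref{duhamel} on each interval and summing, we get
\[
\bP[\e^{-\lambda Y_t}-\e^{-\lambda Y_r};G]=\int_r^t\bP\big[Y_{\underline{s}}\,\phi(\lambda_s)\e^{-\lambda_sY_{\underline{s}}}-\psi_s(\lambda_s)\e^{-\lambda_sY_s};G\big]\dd s.
\]
As the mesh tends to zero, $\lambda_s\to\lambda$ uniformly and $Y_{\underline{s}}\to Y_{s-}$. The integrand is eventually bounded by a constant times $1+|g(s)|_\nu$. So the right-hand side tends to $\int_r^t\bP[A_sf(Y_s);G]\,\dd s$. This proves the theorem for exponentials, and hence for polynomials in $\e^{-x}$.

For general $f\in\cD$, Taylor's formula gives a constant $C_0$, depending only on $\phi$, with
\begin{equation}\label{bound}
|A_sf(x)|\le C_0(\|f'\|_\infty+\|f''\|_\infty)(x+|g(s)|_\nu).
\end{equation}
Since $Y_s+|g(s)|_\nu$ is integrable on $\Omega\times(0,t]$, dominated convergence shows that the martingale property is preserved when $(f_n,f_n',f_n'')\to(f,f',f'')$ boundedly and pointwise. If $f$ has compact support, then $y\mapsto f(-\log y)$ extends to an element of $C^2[0,1]$. By Weierstrass' theorem it is a $C^2$-limit of polynomials $p_n$, and we take $f_n(x)=p_n(\e^{-x})$. For arbitrary $f\in\cD$ take $f_n(x)=f(x)\chi(x/n)$, where $\chi$ is smooth, has compact support and equals $1$ near $0$.
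\end{proof}

\section{Solution of the stochastic equation}

In this section we solve \eqref{eq} and identify the solution. Condition (1.B) forces $\varrho(0+)=0$, so $\varrho$ is continuous and $\varrho(0)=0$. We need the following form of the inequality of Bihari (1956).

\begin{lemma}\label{osgood}
Let $R\ge0$ be a bounded Borel function on $[0,T]$ with $R(t)\le C\int_0^t\varrho(R(s))\,\dd s$ for all $t\le T$. Then $R=0$.
\end{lemma}

\begin{proof}
If $\varrho$ is not identically zero, it is strictly positive on $(0,\infty)$ by concavity. The function $U(t)=\varepsilon+C\int_0^t\varrho(R(s))\,\dd s$ satisfies $U\ge R$ and $U'\le C\varrho(U)$ a.e. Hence $\int_\varepsilon^{U(t)}\varrho(u)^{-1}\dd u\le Ct$. If $R(t)>0$, this contradicts (1.B) as $\varepsilon\to0$.
\end{proof}

Let $y$ be a nonnegative $(\bG_t)$-predictable process with $\int_0^t\bP[y_s]\,\dd s<\infty$ for all $t$. By (1.A), $g(s,z)=q(y_s,z)$ is a rate, and we put $\Phi_t(y)=X_t+I_t(g)$. This is the right-hand side of \eqref{eq} with $y_s$ in place of $Y_{s-}$. Let $T>0$ be arbitrary and $C=\e^{|b|T}$. Lemma~\ref{moment}, (1.A), (1.B) and Jensen's inequality give, for $t\le T$,
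\begin{align}
\bP[\Phi_t(y)]&\le C\,\bP[X_0]+CK\int_0^t(1+\bP[y_s])\,\dd s,\label{growth}\\
\bP[|\Phi_t(y)-\Phi_t(y')|]&\le C\int_0^t\varrho(\bP[|y_s-y_s'|])\,\dd s.\label{contr}
\end{align}
A c\`adl\`ag process $Y$ agrees with its left limit $Y_-$ outside a $\bP\otimes\dd s$-null set. We use this without comment.

\begin{proposition}\label{unique}
Any two nonnegative c\`adl\`ag $(\bG_t)$-adapted processes $Y$ and $Y'$ that satisfy \eqref{eq} a.s.\ for each $t$ are indistinguishable.
\end{proposition}

\begin{proof}
Let $J_s$ be the indicator of the event that $Y_a+Y_a'\le n$ for all $a<s$. It is decreasing, left continuous and adapted, so $JY_-$ and $JY_-'$ are predictable and bounded by $n$. On $\{J_t=1\}$ we have $Y_t=\Phi_t(JY_-)$ and $Y_t'=\Phi_t(JY_-')$ a.s. By \eqref{contr}, the function $R(t)=\bP[J_t|Y_t-Y_t'|]$ is bounded by $CT\varrho(n)$ on $[0,T]$ and satisfies the inequality in Lemma~\ref{osgood}. So $R=0$. Since $J_t\to1$ as $n\to\infty$, we get $Y_t=Y_t'$ a.s.\ for each $t$, and right continuity finishes the proof.
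\end{proof}

\begin{theorem}\label{main}
Under {\rm(1.A)} and {\rm(1.B)}, equation \eqref{eq} has a pathwise unique solution $Y$. Its mean is locally bounded, and for each $f\in\cD$ the process
\begin{equation}\label{MP}
f(Y_t)-f(Y_0)-\int_0^tLf(Y_s)\,\dd s,\qquad t\ge0,
\end{equation}
is a $(\cG_t)$-martingale.
\end{theorem}

\begin{proof}
Uniqueness is contained in Proposition~\ref{unique}. For existence, let $Y^{(0)}=0$ and let $Y^{(k+1)}$ be the $(\cG_t)$-adapted c\`adl\`ag modification of $\Phi(Y_-^{(k)})$ given by Proposition~\ref{cadlag}. Induction in \eqref{growth} yields
\[
1+\bP[Y_t^{(k)}]\le(1+C\,\bP[X_0])\e^{CKt},\qquad t\le T.
\]
So the functions $R_n(t)=\sup_{j,k\ge n}\bP[|Y_t^{(j)}-Y_t^{(k)}|]$ are uniformly bounded on $[0,T]$. They decrease to a limit $R$. By \eqref{contr}, $R_{n+1}(t)\le C\int_0^t\varrho(R_n(s))\,\dd s$. Letting $n\to\infty$ and applying Lemma~\ref{osgood}, we find $R=0$.

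It follows that $Y_-^{(k)}$ converges in $L^1(\Omega\times(0,T])$, for every $T$, to a nonnegative $(\cG_t)$-predictable process $y$. Let $Y$ be the c\`adl\`ag modification of $\Phi(y)$. By \eqref{contr} and Jensen's inequality,
\begin{equation}\label{conv}
\sup_{t\le T}\bP[|Y_t-Y_t^{(k+1)}|]\le CT\varrho\Big(\frac1T\int_0^T\bP[|y_s-Y_{s-}^{(k)}|]\,\dd s\Big)\longrightarrow0.
\end{equation}
Thus $y=Y_-$ almost everywhere, and \eqref{contr} gives $Y_t=\Phi_t(y)=\Phi_t(Y_-)$ a.s. So $Y$ is a solution, and its mean is locally bounded. The martingale property is Theorem~\ref{mp} with $g(s,z)=q(Y_{s-},z)$.
\end{proof}

The Markov property follows from uniqueness by the usual restart argument. Let $P_t(x,\cdot)$ be the law of $Y_t$ when $X_0=x$.

\begin{theorem}\label{markov}
The solution $(Y_t,\cG_t)$ is a Markov process with transition semigroup $(P_t)$. It is therefore a CBDI-process.
\end{theorem}

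\begin{proof}
Each $Y_t^{(k)}$ is a.s.\ equal to a measurable function of $(X,N)$ that does not depend on the probability space or on the law of $X_0$. This follows by induction, because $Y_{s-}^{(k)}=\lim_nY^{(k)}_{(\lceil ns\rceil-1)/n}$ involves only countably many times. Given $\cF_0$, the path $X$ has law $\bQ_{X_0}$ and is independent of $N$. Let $f$ be bounded and continuous. Then $\bP[f(Y_t^{(k)})|\cF_0]=f_k(X_0)$, where the Borel function $f_k(x)$ is the mean of $f(Y_t^{(k)})$ when $X_0=x$. By \eqref{conv}, $P_tf=\lim_kf_k$. So $P_t$ is a well-defined Borel kernel and
\begin{equation}\label{start}
\bP[f(Y_t)\,|\,\cF_0]=P_tf(X_0).
\end{equation}

Now fix $r\ge0$ and let $g(s,z)=q(Y_{s-},z)$. Apply Propositions~\ref{old} and~\ref{cadlag} to the rate $g1_{(0,r]}$. They show that $t\mapsto Y_{r,r+t}$ has a c\`adl\`ag modification $X'$, which is a CB-process relative to $(\cG_{r+t})$ with $X_0'=Y_r$. It is then also a CB-process relative to $\cF_t'=\cG_r\vee\sigma(X_a':a\le t)$. Let $N'$ be the image of $N|_{\{s>r\}}$ under the shift $s\mapsto s-r$. This measure has the law of $N$ and is independent of $\bF{}':=\bG_r$, which contains every $\cF_t'$.

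Thus $(X',\cF_t',\bF{}',N')$ is another set of data for \eqref{eq}, and its larger filtration is $(\bG_{r+t})$. The process $t\mapsto Y_{r+t}$ is adapted to this filtration and satisfies \eqref{eq} for the new data. By Proposition~\ref{unique} it is the solution for these data. Hence \eqref{start} gives $\bP[f(Y_{r+t})|\cG_r]=P_tf(Y_r)$. Taking expectations with $X_0=x$ gives the semigroup property.
\end{proof}

\section{The choice of the filtration}

In this section we relate our statement to the wording of Li (2019). After augmentation, the $\sigma$-algebra used there is the one generated by $\cF_t$ and the counts $N(\Gamma)$ of the \textit{rectangles}
\[
\Gamma=(0,r]\times C\times A,\qquad0<r\le t,\quad A\in\cW_{t-r},
\]
where $C$ is a Borel set of pairs $(z,u)$. We denote it by $\cG_t^*$.

\begin{proposition}\label{filt}
We have $\cG_t\subset\cG_t^*\subset\bG_t$. If $\bN_0(w^a=[0])\in\{0,\infty\}$ for all $a\ge0$, then $\cG_t=\cG_t^*$.
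\end{proposition}

\begin{proof}
The inclusion $\cG_t^*\subset\bG_t$ is clear. The rectangles form a $\pi$-system; let $\mathscr{R}$ be the $\sigma$-algebra they generate on $\{s\le t\}$. The sets \eqref{cover} are rectangles. If $S$ is one of them and has finite measure, Dynkin's lemma shows that $N(S\cap\Gamma)$ is $\cG_t^*$-measurable for all $\Gamma\in\mathscr{R}$. The functions $s$, $z$, $u$ and $w(a)1_{\{s\le t-a\}}$ are $\mathscr{R}$-measurable, hence so is $w((t-s)-)$. Therefore $\pi_t$ agrees $\mu$-a.e.\ with an $\mathscr{R}$-measurable map. Since the sets $S$ cover $V_t$ up to a null set, $N^t$ is $\cG_t^*$-measurable.

Conversely, let $\Gamma=(0,r]\times C\times A$ be a rectangle and $O=\{w:w^{t-r}=[0]\}$. The set $A$ either contains $O$ or is disjoint from it. The rectangle $\Gamma'=(0,r]\times C\times(A\setminus O)$ equals $V_t\cap\pi_t^{-1}(\Gamma')$, so $N(\Gamma')=N^t(\Gamma')$. The remainder $\Gamma\setminus\Gamma'$ is empty or equals $(0,r]\times C\times O$. Under the hypothesis its intensity is $0$ or $\infty$, so its count is a.s.\ constant.
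\end{proof}

To see when the hypothesis holds, we quote the explicit form of $\bN_0$ from Li (2019, Section~2). Let $\theta=\phi'(\infty)$. If $\theta=\infty$, then $\bN_0$ is the excursion law: it has infinite mass, and its paths start at zero and leave it at once. If $\theta<\infty$, then $h_t=\e^{-\theta t}$ and
\[
\bN_0(w^a=[0])=m(0,\infty)\int_a^\infty\e^{-\theta s}\,\dd s,\qquad a\ge0,
\]
the value at $a=0$ being $\bN_0(W)$. So the hypothesis fails only when $0<\bN_0(W)<\infty$, that is, when $c=0$, $0<m(0,\infty)<\infty$ and $\theta>0$.

By Propositions~\ref{unique} and~\ref{filt}, existence and pathwise uniqueness hold relative to $(\cG_t^*)$ in all cases. Outside the exceptional case, Theorems~\ref{main} and~\ref{markov} hold verbatim with $(\cG_t^*)$. In the exceptional case $\cG_t^*$ also counts the paths that have arrived but are still at zero, and this destroys the martingale property.

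\begin{example}
Suppose that $0<\bN_0(W)<\infty$, so that $\theta=b+\int z\,m(\dd z)>b$. Take $X=0$, $\beta=1$ and $q(x,z)=0$ for $z>0$. The event $G=\{N_0((0,1]\times(0,1]\times W)=0\}$ belongs to $\cG_1^*$ and has positive probability. It is independent of the arrivals after time $1$, so for $t\ge1$,
\[
M(t):=\bP[Y_t\,|\,G]=\int_0^1\e^{-\theta(t-s)}\,\dd s+\int_1^t\e^{-b(t-s)}\,\dd s.
\]
Hence $M'(1+)=1-\theta M(1)$. Suppose that the processes \eqref{MP} were $(\cG_t^*)$-local martingales. By \eqref{bound} they would be martingales. Taking $f(x)=x\chi(x/n)$ and letting $n\to\infty$, we would find that $Y_t-\int_0^t(1-bY_s)\,\dd s$ is a $(\cG_t^*)$-martingale. This gives $M'(1+)=1-bM(1)$, which is impossible because $M(1)>0$.
\end{example}

The proof of Theorem~3.1 in Li (2019) is carried out for test functions that vanish at $[0]$. This amounts to working with $(\cG_t)$, so we regard $(\cG_t)$ as the filtration intended there.

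\section*{References}

\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt\parsep=0pt}\small

\item Bihari, I. (1956): A generalization of a lemma of Bellman and its application to uniqueness problems of differential equations. \textit{Acta Math. Acad. Sci. Hungar.} \textbf{7}, 81--94.

\item Br\'emaud, P. and Massouli\'e, L. (1996): Stability of nonlinear Hawkes processes. \textit{Ann. Probab.} \textbf{24}, 1563--1588.

\item Dawson, D.A. and Li, Z. (2003): Construction of immigration superprocesses with dependent spatial motion from one-dimensional excursions. \textit{Probab. Theory Related Fields} \textbf{127}, 37--61.

\item Feller, W. (1951): Diffusion processes in genetics. In: \textit{Proc. Second Berkeley Symp. Math. Statist. Probab.}, 227--246. Univ. of California Press.

\item Fu, Z. and Li, Z. (2004): Measure-valued diffusions and stochastic equations with Poisson process. \textit{Osaka J. Math.} \textbf{41}, 727--744.

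\item Getoor, R.K. and Glover, J. (1987): Constructing Markov processes with random times of birth and death. In: \textit{Seminar on Stochastic Processes, 1986}, 35--69. Birkh\"auser.

\item Ikeda, N. and Watanabe, S. (1989): \textit{Stochastic Differential Equations and Diffusion Processes}. 2nd ed. North-Holland/Kodansha.

\item Kawazu, K. and Watanabe, S. (1971): Branching processes with immigration and related limit theorems. \textit{Theory Probab. Appl.} \textbf{16}, 36--54.

\item Kuznetsov, S.E. (1974): Construction of Markov processes with random times of birth and death. \textit{Theory Probab. Appl.} \textbf{18}, 571--575.

\item Lamperti, J. (1967): Continuous state branching processes. \textit{Bull. Amer. Math. Soc.} \textbf{73}, 382--386.

\item Last, G. and Penrose, M. (2018): \textit{Lectures on the Poisson Process}. Cambridge Univ. Press.

\item Li, Z. (2011): \textit{Measure-Valued Branching Markov Processes}. Springer.

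\item Li, Z. (2019): Sample paths of continuous-state branching processes with dependent immigration. \textit{Stochastic Models} \textbf{35}. Statements are quoted from arXiv:1901.08800.

\item Li, Z. (2020): Continuous-state branching processes with immigration. In: \textit{From Probability to Finance}. Springer. arXiv:1901.03521.

\item Li, Z. (2022): \textit{Measure-Valued Branching Markov Processes}. 2nd ed. Springer.

\item Li, Z. and Zhang, W. (2019): Continuous-state branching processes with dependent immigration (in Chinese). \textit{Sci. Sin. Math.} \textbf{49}.

\item Pitman, J. and Yor, M. (1982): A decomposition of Bessel bridges. \textit{Z. Wahrsch. Verw. Gebiete} \textbf{59}, 425--457.

\item Revuz, D. and Yor, M. (1999): \textit{Continuous Martingales and Brownian Motion}. 3rd ed. Springer.

\item Shiga, T. (1990): A stochastic equation based on a Poisson system for a class of measure-valued diffusion processes. \textit{J. Math. Kyoto Univ.} \textbf{30}, 245--279.

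\end{list}

\end{document}
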